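\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\bS{\mathbb{S}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}

\begin{document}

\title[The critical exponent for spectral synthesis]
{The critical exponent for spectral synthesis on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 58J50, 43A45; Secondary 35P20, 28A80, 42C10}
\keywords{Spectral synthesis, eigenfunctions, multiplicities, Salem measures, random diffeomorphisms}

\begin{abstract}
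Iosevich, Mayeli and Wyman proved that a measure carried by a $k$-dimensional $C^1$ submanifold of a closed Riemannian $d$-manifold vanishes if the norms of its projections onto the Laplace eigenspaces belong to $\ell^{2d/k}$. They asked for the optimal exponent. We show that, for every $k$, the best exponent valid on all manifolds is $2d/k$. For hypersurfaces it is also the best exponent for a generic metric on any manifold. More generally, if there are about $R^\nu$ distinct frequencies up to $R$ and no multiplicity is much larger than the average, then the exponent is $2\nu/(\nu+k-d)_+$. This holds for $k\ge d-1$ on arbitrary manifolds and for all $k$ on homogeneous ones. The main step is to show that, after a $C^1$-small perturbation, a Frostman measure of dimension $k\ge d-1$ has coefficients $O(\lambda^{-k/2+\eps})$ in any given orthonormal basis of eigenfunctions. Neither the range of $k$ nor the class $C^1$ can be improved.
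\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article determines how fast the eigenfunction expansion of a measure on a thin subset of a compact manifold can decay.

The Euclidean model is a theorem of Agranovsky and Narayanan \cite{AN}: if $f\in L^p(\R^d)$, $p\le 2d/k$, and $\widehat f$ is carried by a $C^1$ submanifold of dimension $k$, then $f=0$. They showed that the exponent is sharp when $k\ge d/2$. Senthil Raani \cite{SR} extended the theorem to fractal sets, where the examples go back to Salem \cite{Sa}. On particular smooth submanifolds the critical exponent is larger, see \cite{GIZZ,De}.

Let now $M$ be a closed Riemannian manifold of dimension $d$, and let $\Pi_1,\Pi_2,\dots$ be the projections onto the eigenspaces of the Laplacian. Iosevich, Mayeli and Wyman \cite{IMW} proved that a measure $u$ carried by a $k$-dimensional $C^1$ submanifold, or by a compact set of finite upper Minkowski content in dimension $k$, vanishes if
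\begin{equation}\label{lp}
\sum_j\|\Pi_ju\|_2^p<\infty
\end{equation}
for some $p\le 2d/k$. On the round sphere they obtained the same conclusion for every finite $p$, provided that the submanifold and the density of $u$ are smooth. The second of their open problems asks for the optimal exponent on general compact manifolds. They also ask whether smoothness is needed on the sphere \cite[Remark~1.8]{IMW}.

The difficulty lies in producing examples. To reach the exponent $2d/k$ one needs square root cancellation in the integrals of eigenfunctions against $u$, and in general there is no formula for the eigenfunctions. For a smooth hypersurface the general bound for these integrals is $O(1)$ \cite{Z}. Dynamical hypotheses improve it by a logarithmic factor \cite{CG}, whereas the order required here is $\lambda^{-(d-1)/2}$.

Our results are the following.

\begin{itemize}
\item For every $0<k<d$, the best exponent valid on all closed $d$-manifolds is $2d/k$. If $k\ge d-1$, it is the critical exponent for a generic metric on every closed manifold. For integer $k$ the examples live on compact $C^1$ submanifolds (Corollary~\ref{cor:main}).

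\item Suppose that there are $O(R^\nu)$ distinct frequencies up to $R$, with multiplicities $O(R^{d-\nu+\eps})$. Then the critical exponent is $2\nu/(\nu+k-d)_+$. This holds for $k\ge d-1$ on any manifold, for $k\ge d-n$ on a product of $n$ manifolds, and for all $k$ on a homogeneous manifold (Theorem~\ref{thm:main}).

\item No smoothness is needed on the sphere (Corollary~\ref{cor:sphere}).

\item If \eqref{lp} is replaced by the $p$-summability of the coefficients in an orthonormal basis of eigenfunctions, then the critical exponent is $2d/k$ for \emph{every} manifold and \emph{every} such basis if and only if $k\ge d-1$. For $k=d-1$ this is true of $C^1$ hypersurfaces and false of $C^{1,\alpha}$ hypersurfaces (Corollary~\ref{cor:main} and Theorem~\ref{thm:beams}).
\end{itemize}

On the square torus the second result gives the exponent $4/(2+k-d)_+$. Thus the sharpness of $2d/k$ on that torus, asserted in \cite{IMW}, holds for \eqref{lp} only when $d=2$. We do not obtain a formula for every individual metric. The remaining cases are described in \S\ref{sec:open}.

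Our uniqueness theorem refines the finite propagation argument of \cite{IMW}. The idea of producing Fourier decay by a random map is due to Kahane \cite{Ka}, and Ekstr\"om \cite{Ek} used random $C^1$ diffeomorphisms of the line to obtain Salem sets. Those arguments concern characters, which are multiplicative and bounded. Eigenfunctions have neither property. We use instead that their squared moduli are at least one-dimensional measures, so that a random set of codimension at most one meets each of them regularly. Intersection estimates of this kind were developed for other random measures by Shmerkin and Suomala \cite{SS}.

Section~\ref{sec:setting} contains the setting and the estimates for eigenfunctions that we need. Uniqueness is proved in Section~\ref{sec: uniq}. The random construction occupies Section~\ref{sec:random}. In Section~\ref{sec:critical} we compute the critical exponent and show that our hypotheses cannot be dropped. The appendix contains examples and the construction of a basis of spherical harmonics used in Section~\ref{sec:critical}.

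\emph{Notation}: We write $|E|$ for the volume of $E$ and $E_\delta$ for its closed $\delta$-neighborhood. The $L^p$ norm is $\|\cdot\|_p$, and $t_+:=\max\{t,0\}$, with $1/0:=\infty$. The letter $c$ denotes positive constants whose value may change from line to line. A quantity is $O(R^{-\infty})$ if it is $O(R^{-l})$ for every $l$.

\section{Setting and basic estimates}\label{sec:setting}

\subsection{The setting}

Let $M$ be a smooth closed connected Riemannian manifold of dimension $d\ge2$, with distance $\rho$, and let $L:=-\Delta$. To treat eigenspaces and eigenbases together, we call a \emph{spectral decomposition} $\cD$ any orthogonal decomposition
$$
L^2(M)=\bigoplus_{j\ge1}H_j,\qquad \{0\}\ne H_j\subset\ker(L-\lambda_j^2),\qquad 0=\lambda_1\le\lambda_2\le\cdots.
$$
We denote by $\Pi_j$ the orthogonal projection onto $H_j$, extended to measures, and set
$$
m_j:=\dim H_j,\quad \Lambda_j:=1+\lambda_j,\quad N(R):=\#\{j:\lambda_j\le R\},\quad K_j(x):=\|\Pi_j\delta_x\|_2^2 .
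$$
Thus $K_j=\sum|e|^2$, the sum being over an orthonormal basis of $H_j$, and $\int_M K_j=m_j$. The decomposition into full eigenspaces is denoted by $\cD_M$. We write $u\in\widehat\ell^p$ if \eqref{lp} holds.

\begin{definition}
Let $0<k<d$. A compact set $E\subset M$ is \emph{$k$-thin} if $|E_\delta|\le c\delta^{d-k}$ for $0<\delta\le1$. The \emph{critical exponent} $p_k(\cD)$ is the infimum of all $p\in[2,\infty)$ such that $\widehat\ell^p$ contains a nonzero complex measure supported on a $k$-thin set. If there is no such $p$, then $p_k(\cD):=\infty$.
\end{definition}

A compact set is $k$-thin exactly when it can be covered by $c\delta^{-k}$ balls of radius $\delta$ for each $\delta\le 1$. Compact $C^1$ submanifolds of dimension $k$ are $k$-thin, and so are the images of $k$-thin sets under $C^1$ diffeomorphisms. The theorem of \cite{IMW} gives $p_k(\cD_M)\ge 2d/k$.

We will use two standard inequalities. The on-diagonal heat kernel bound gives
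\begin{equation}\label{weyl}
\sum_{\lambda_j\le R}K_j(x)\le cR^d,\qquad\text{hence}\qquad N(R)\le\sum_{\lambda_j\le R}m_j\le cR^d,\qquad R\ge1.
\end{equation}
The rescaled interior elliptic estimate gives, for $Le=\lambda^2e$ and $\Lambda:=1+\lambda$,
\begin{equation}\label{mean}
|e(x)|^2\le c\Lambda^d\int_{B(x,1/\Lambda)}|e|^2 .
\end{equation}

\subsection{Functional calculus}

Fix a real even Schwartz function $\psi$ with $\psi(0)=1$ and $\operatorname{supp}\widehat\psi\subset[-1,1]$. Set $P_R:=\psi(\sqrt L/R)$ for $R\ge1$.

\begin{lemma}\label{lem:PR}
The kernel of $P_R$ vanishes when $\rho(x,y)>1/R$. For each complex measure $v$,
$$
\|P_Rv\|_1\le c|v|(M)\qquad\text{and}\qquad\liminf_{R\to\infty}\|P_Rv\|_1\ge|v|(M).
$$
\end{lemma}

\begin{proof}
We have $P_R=\frac1{2\pi}\int\widehat\psi(t)\cos(t\sqrt L/R)\,dt$, so the first claim follows from the finite speed of propagation, as in \cite{CGT}. By \eqref{weyl} and the Cauchy--Schwarz inequality, the kernel is bounded by $cR^d$. This gives the first inequality. The second holds because $P_Rv\to v$ in the sense of distributions.
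\end{proof}

\subsection{Mass of eigenfunctions on small balls}

\begin{definition}
We say that $\cD$ is \emph{$a$-diffuse} if
$$
\int_{B(x,r)}K_j\le cm_jr^a\qquad\text{for all } j\ge1,\ x\in M,\ r>0 .
$$
\end{definition}

An $a$-diffuse decomposition is also $a'$-diffuse for $0<a'<a$.

\begin{proposition}\label{prop:diffuse}
$(a)$ Every spectral decomposition is $1$-diffuse.

$(b)$ If $M$ is a Riemannian product of $n$ closed manifolds of positive dimension, then $\cD_M$ is $n$-diffuse.

$(c)$ If $M$ is homogeneous, then $\cD_M$ is $d$-diffuse.
\end{proposition}

\begin{proof}
(a) This is known, see \cite{So}. We include a proof by the Rellich--Morawetz identity. It suffices to show that $\int_{B_r}e^2\le cr$, where $B_r:=B(x,r)$ and $e$ is real with $Le=\lambda^2e$ and $\|e\|_2=1$. By \eqref{mean} we may assume that $\lambda$ is large.

Let $w\in C^\infty(M)$. Multiply the equation by $\nabla w\cdot\nabla e$, integrate by parts, and use $\frac12\Delta(e^2)=|\nabla e|^2-\lambda^2e^2$. This gives
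\begin{equation}\label{rellich}
\int_M\nabla^2w(\nabla e,\nabla e)=\frac14\int_M(\Delta^2w)\,e^2 .
\end{equation}
Fix a small $r_0>0$ depending only on $M$. For a large constant $b$ put
$$
A:=\sup_{r\ge b/\lambda}r^{-1}\int_{B_r}e^2<\infty .
$$
For $b/\lambda\le r\le r_0/2$ take $w:=\chi\cdot(r^2+\rho(x,\cdot)^2)^{1/2}$, where $\chi$ is a smooth cutoff equal to $1$ on $B_{r_0}$ and supported in $B_{2r_0}$. The Hessian of $w$ is at least $c^{-1}r^{-1}$ on $B_{2r}$, non-negative on $B_{r_0}$, and bounded elsewhere. Also $|\Delta^2w|\le c(r+\rho(x,\cdot))^{-3}$. Summing over dyadic annuli in \eqref{rellich} we get
$$
r^{-1}\int_{B_{2r}}|\nabla e|^2\le c\lambda^2+cAr^{-2}.
$$
Now test the equation against $\eta^2e$, where $\eta$ is a cutoff between $B_r$ and $B_{2r}$. We find
$$
\lambda^2\int_{B_r}e^2\le2\int_{B_{2r}}|\nabla e|^2+cr^{-2}\int_{B_{2r}}e^2\le cr\lambda^2+cAr^{-1}.
$$
The radii $r>r_0/2$ being trivial, it follows that $A\le c+cb^{-2}A$. Hence $A\le c$ once $b$ is fixed large enough. Finally, for $r<b/\lambda$ inequality \eqref{mean} gives
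$$
\int_{B_r}e^2\le c(r\lambda)^d\int_{B_{2b/\lambda}}e^2\le c(r\lambda)^d\lambda^{-1}\le cr .
$$

(b) Each eigenspace has an orthonormal basis of tensor products of eigenfunctions, and a ball lies in a product of $n$ balls of the same radius. Apply (a) in each factor. For a circle the estimate is obvious.

(c) Here each $K_j$ is constant.
\end{proof}

\section{Uniqueness}\label{sec: uniq}

The proof in \cite{IMW} counts eigenvalues with multiplicity. It is enough to count the blocks of the decomposition, and the measure need not be supported on the thin set.

\begin{theorem}\label{thm:unique}
Assume that $N(R)\le cR^\nu$ for $R\ge1$. Let $u$ be a complex measure such that $|u|(E)>0$ for some $k$-thin set $E$.

$(a)$ If $2\le p<\infty$ and $\nu(1-2/p)\le d-k$, then $u\notin\widehat\ell^p$.

$(b)$ If $\nu\le d-k$, then $\|\Pi_ju\|_2$ does not tend to zero. If $\nu<d-k$, then it is unbounded.
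\end{theorem}

\begin{proof}
Write $u=v+w$, where $v$ is the restriction of $u$ to $E$. By Lemma~\ref{lem:PR}, $P_Rv$ is supported in $E_{1/R}$, and on this set $P_Rw$ depends only on the restriction of $u$ to $E_{2/R}\setminus E$. Therefore
$$
\int_{E_{1/R}}|P_Ru|\ge\|P_Rv\|_1-c|u|(E_{2/R}\setminus E).
$$
Since $E$ is closed, the right-hand side is at least $|u|(E)/2$ for large $R$. By the Cauchy--Schwarz inequality there is $c_0>0$ such that $\|P_Ru\|_2^2\ge c_0R^{d-k}$ for large $R$.

Put $b_j:=\|\Pi_ju\|_2$ and let $2\le p\le\infty$. By H\"older's inequality, the decay of $\psi$, and the bound on $N(R)$, we have for each $J$
$$
\|P_Ru\|_2^2=\sum_j\psi(\lambda_j/R)^2b_j^2\le c\sum_{j\le J}b_j^2+cR^{\nu(1-2/p)}\|(b_j)_{j>J}\|_{\ell^p}^2 .
$$
The first sum on the right is $o(R^{d-k})$. Hence
$$
\|(b_j)_{j>J}\|_{\ell^p}^2\ge c_1\limsup_{R\to\infty}R^{\,d-k-\nu(1-2/p)},
$$
with $c_1>0$ independent of $J$. Letting $J\to\infty$ gives (a). The case $p=\infty$ gives (b).
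\end{proof}

On the round sphere $N(R)\le cR$, and any $C^1$ submanifold of dimension $k$ is a countable union of $k$-thin sets. This answers the question in \cite[Remark~1.8]{IMW}.

\begin{corollary}\label{cor:sphere}
Let $u$ be a complex measure carried by a $C^1$ submanifold of $\bS^d$ of dimension $1\le k<d$. If its projections onto the eigenspaces tend to zero in $L^2$, then $u=0$. If $k<d-1$, it suffices that they be bounded.
\end{corollary}

\section{Decay after a $C^1$ perturbation}\label{sec:random}

The next theorem supplies all our examples.

\begin{theorem}\label{thm:decay}
Let $0<k<d$ and assume that $\cD$ is $(d-k)$-diffuse. Let $\sigma$ be a finite positive measure on $M$ such that
\begin{equation}\label{frostman}
\sigma(B(x,r))\le cr^k,\qquad x\in M,\ r>0 .
\end{equation}
Then there are $C^1$ diffeomorphisms $F$ of $M$, arbitrarily close to the identity in the $C^1$ topology, such that for every $\eps>0$
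\begin{equation}\label{decay}
\|\Pi_j(F_*\sigma)\|_2\le c_\eps\, m_j^{1/2}\Lambda_j^{-k/2+\eps},\qquad j\ge1 .
\end{equation}
\end{theorem}

We first define $F$ at random and prove two lemmas about it.

\subsection{Random diffeomorphisms}

Fix a large integer $n_0$. For $n\ge n_0$ let $Z_n$ be a maximal $2^{-n}$-separated subset of $M$, and put $t_n:=n^{-2}2^{-n}$. For $z\in M$ let $X_z^1,\dots,X_z^d$ be an orthonormal frame near $z$, obtained by parallel transport along the geodesics from $z$. Fix $\theta\in C^\infty(\R)$ with $0\le\theta\le1$, equal to $1$ on $[-1,1]$ and vanishing outside $(-2,2)$.

Let $\xi_{n,z}$, $n\ge n_0$, $z\in Z_n$, be independent random vectors in $\R^d$ with a common $C^\infty$ density supported in the unit ball. Define
$$
V(x):=\sum_{n\ge n_0}t_n\sum_{z\in Z_n}\theta\big(2^n\rho(x,z)\big)\sum_{i=1}^d\xi^i_{n,z}X^i_z(x),\qquad F(x):=\exp_xV(x).
$$
For each $n$ the supports of the summands have bounded overlap. Hence the series converges in $C^1$, and $\|V\|_{C^1}\le c\sum_{n\ge n_0}n^{-2}$. If $n_0$ is large, then for every outcome $|V|$ is less than half the injectivity radius, and $F$ is a $2$-Lipschitz $C^1$ diffeomorphism as close to the identity as we wish. From now on constants may depend on $n_0$.

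The first lemma is a form of Berman's local nondeterminism \cite{Be}.

\begin{lemma}\label{lem:lnd}
Let $x\in M$ and $n\ge n_0$. Choose $z\in Z_n$ with $\rho(x,z)\le2^{-n}$, and let $\cF_{x,n}$ be the $\sigma$-algebra generated by all the random vectors except $\xi_{n,z}$.

$(a)$ If $\rho(x,x')\ge3\cdot2^{-n}$, then $F(x')$ is $\cF_{x,n}$-measurable.

$(b)$ Given $\cF_{x,n}$, the point $F(x)$ has a smooth density $g$ on $M$ such that $\|g\|_{C^l}\le c_l\,t_n^{-d-l}$ for all $l\ge0$.
\end{lemma}

\begin{proof}
In (a) we have $\theta(2^n\rho(x',z))=0$. In (b) we have $\theta(2^n\rho(x,z))=1$. Hence $F(x)=\exp_x(v+t_nO\xi_{n,z})$, where $v$ is $\cF_{x,n}$-measurable and $O:\R^d\to T_xM$ is a fixed isometry. On the ball whose radius is half the injectivity radius, $\exp_x$ is a diffeomorphism. Its derivatives and those of its inverse are bounded uniformly in $x$. The claim follows by a change of variables.
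\end{proof}

\begin{lemma}\label{lem:intersect}
Let $\sigma$ obey \eqref{frostman}, and let $\tau$ be a probability measure on $M$ with $\tau(B(y,r))\le c'r^{d-k}$ for all $y$ and $r$. For $0<s<2^{-n_0-1}$ put
$$
I:=(\sigma\times\tau)\{(x,y):\rho(F(x),y)<s\}.
$$
Then for each integer $q\ge1$
$$
\bE I^q\le c_q\big(s^d\log^{2d+1}(1/s)\big)^q,
$$
where $c_q$ depends on $\tau$ only through $c'$.
\end{lemma}

\begin{proof}
Fix points $(x_i,y_i)$, $1\le i<q$, and let $A$ be the event that $\rho(F(x_i),y_i)<s$ for all $i<q$. Put $A(x,y):=A\cap\{\rho(F(x),y)<s\}$. By Fubini's theorem and induction on $q$, it suffices to prove that
\begin{equation}\label{step}
\iint\bP(A(x,y))\,d\sigma(x)\,d\tau(y)\le cq\,s^d\log^{2d+1}(1/s)\,\bP(A).
\end{equation}
Let $\delta(x):=\min_{i<q}\rho(x,x_i)$, with $\delta(x):=\infty$ if $q=1$. If $n\ge n_0$ and $\delta(x)\ge3\cdot2^{-n}$, then $A\in\cF_{x,n}$ by Lemma~\ref{lem:lnd}~(a). Part (b) of that lemma then gives
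\begin{equation}\label{prob}
\bP(A(x,y))\le c(s/t_n)^d\,\bP(A)=cs^dn^{2d}2^{nd}\,\bP(A).
\end{equation}
On the other hand, if $A(x,y)\ne\emptyset$, then $\rho(y,y_i)\le2\rho(x,x_i)+2s$ for each $i<q$, because $F$ is $2$-Lipschitz. Hence, for $r\ge s$,
\begin{equation}\label{size}
(\sigma\times\tau)\{(x,y):\delta(x)<r,\ \bP(A(x,y))>0\}\le cq\,r^kr^{d-k}=cq\,r^d .
\end{equation}

Define $n_1$ by $s\le2^{-n_1}<2s$, and split the integral in \eqref{step} according to $\delta(x)$.
\begin{itemize}
\item The region $\delta(x)\ge3\cdot2^{-n_0}$ contributes at most $cs^d\,\bP(A)$, by \eqref{prob}.
\item For $n_0<n\le n_1$, the region $3\cdot2^{-n}\le\delta(x)<6\cdot2^{-n}$ contributes at most $cq\,s^dn^{2d}\,\bP(A)$, by \eqref{prob} and \eqref{size}.
\item The region $\delta(x)<3\cdot2^{-n_1}$ contributes at most $cq\,s^d\,\bP(A)$, by \eqref{size}.
\end{itemize}
Since $n_1\le c\log(1/s)$, these bounds add up to \eqref{step}.
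\end{proof}

\subsection{Proof of Theorem~\ref{thm:decay}}

Fix $0<\eps<1/2$ and an integer $q\ge1$. We claim that, for all sufficiently large $j$,
\begin{equation}\label{moment}
\bE\|\Pi_j(F_*\sigma)\|_2^{2q}\le c_{q,\eps}\big(m_j\Lambda_j^{-k+d\eps}\big)^q .
\end{equation}
Write $\Lambda:=\Lambda_j$, and choose $r=2^{-n}$ with $\Lambda^{-1+\eps}\le r<2\Lambda^{-1+\eps}$. For large $j$ we have $n>n_0$. Let $\cF$ be the $\sigma$-algebra generated by the $\xi_{l,z}$ with $l<n$. Partition $M$ into Borel sets $Q_z\subset\overline{B(z,r)}$, $z\in Z_n$. Then
$$
\Pi_j(F_*\sigma)=\sum_{z\in Z_n}Y_z,\qquad Y_z:=\int_{Q_z}\Pi_j\delta_{F(x)}\,d\sigma(x)\in H_j .
$$

\textbf{Step 1: The conditional mean.}
With $g$ as in Lemma~\ref{lem:lnd} we have $\bE(\Pi_j\delta_{F(x)}\mid\cF_{x,n})=\Pi_jg$. For each $l$,
$$
\|\Pi_jg\|_2\le\lambda_j^{-2l}\|L^lg\|_2\le c_l\,t_n^{-d}(\Lambda t_n)^{-2l}.
$$
Here $\Lambda t_n\ge n^{-2}\Lambda^\eps\ge c^{-1}\Lambda^{\eps/2}$. Since $\cF\subset\cF_{x,n}$, taking $l$ large and integrating in $x$ gives
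\begin{equation}\label{condmean}
\Big\|\sum_z\bE(Y_z\mid\cF)\Big\|_2\le c\Lambda^{-d}.
\end{equation}

\textbf{Step 2: The fluctuation.}
Given $\cF$, the vector $Y_z$ depends only on those $\xi_{l,z'}$ with $l\ge n$ and $\rho(z,z')<3r$. Split $Z_n$ into a bounded number of $6r$-separated classes. Within each class the $Y_z$ are conditionally independent. We apply symmetrization and the Khintchine--Kahane inequality in the Hilbert space $H_j$ to each class, conditionally on $\cF$. This yields
\begin{equation}\label{khin}
\bE\Big\|\sum_z\big(Y_z-\bE(Y_z\mid\cF)\big)\Big\|_2^{2q}\le c_q\,\bE\Big(\sum_z\|Y_z\|_2^2\Big)^q .
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{frostman}, and \eqref{mean},
\begin{align*}
\sum_z\|Y_z\|_2^2&\le\sum_z\sigma(Q_z)\int_{Q_z}K_j(F(x))\,d\sigma(x)\\
&\le cr^k\Lambda^d\int_M\int_{B(F(x),1/\Lambda)}K_j(y)\,dy\,d\sigma(x)=cr^k\Lambda^dm_jI .
\end{align*}
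Here $I$ is the quantity in Lemma~\ref{lem:intersect} for $s=1/\Lambda$ and $d\tau=m_j^{-1}K_j\,dy$. Since $\cD$ is $(d-k)$-diffuse, that lemma applies uniformly in $j$. Hence the right-hand side of \eqref{khin} is at most
$$
c_q\big(m_j\Lambda^{-k+k\eps}\log^{2d+1}\Lambda\big)^q .
$$
As $k<d$, this and \eqref{condmean} prove \eqref{moment}.

\textbf{Step 3: Conclusion.}
Take $q>d/\eps$. By \eqref{moment} and \eqref{weyl},
$$
\bE\sum_j\Big(m_j^{-1}\Lambda_j^{k-(d+1)\eps}\|\Pi_j(F_*\sigma)\|_2^2\Big)^q\le c\sum_j\Lambda_j^{-q\eps}<\infty .
$$
So the terms of the series on the left are almost surely bounded. Letting $\eps$ run through a sequence tending to zero, we see that almost every $F$ satisfies \eqref{decay} for all $\eps>0$. \qed

\medskip

For the surface measure of a hypersurface, the theorem and Proposition~\ref{prop:diffuse}~(a) give square root cancellation for all periods at once.

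\begin{corollary}
Let $\{e_j\}$ be an orthonormal basis of eigenfunctions on $M$. Every compact $C^1$ hypersurface has an arbitrarily $C^1$-small perturbation $S$ that carries a continuous positive weight $w$ with
$$
\Big|\int_Se_j\,w\,dS\Big|\le c_\eps\Lambda_j^{-(d-1)/2+\eps}\qquad\text{for all } j\ge1,\ \eps>0 .
$$
\end{corollary}

By Theorem~\ref{thm:unique} with $\nu=d$, the exponent $(d-1)/2$ cannot be increased.

\section{The critical exponent}\label{sec:critical}

\subsection{The main result}

\begin{definition}
We say that $\cD$ has \emph{order} $\nu$ if $N(R)\le cR^\nu$ for $R\ge1$ and $m_j\le c_\eps\Lambda_j^{d-\nu+\eps}$ for all $j\ge1$ and $\eps>0$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $0<k<d$ and assume that $\cD$ is $(d-k)$-diffuse, which is automatic if $k\ge d-1$.

$(a)$ There is a probability measure $u$, supported on a $k$-thin set, such that $u\in\widehat\ell^p$ whenever
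\begin{equation}\label{series}
\sum_jm_j^{p/2}\Lambda_j^{-kp/2+\eps}<\infty\qquad\text{for some }\eps>0 .
\end{equation}
If $k$ is an integer, $u$ can be taken to have a continuous positive density on a compact $C^1$ submanifold of dimension $k$.

$(b)$ If $\cD$ has order $\nu$, then
$$
p_k(\cD)=\frac{2\nu}{(\nu+k-d)_+}.
$$
When this number is finite, the measure $u$ from $(a)$ lies in $\widehat\ell^p$ for every $p>p_k(\cD)$, while no nonzero measure supported on a $k$-thin set lies in $\widehat\ell^p$ for $p=p_k(\cD)$.
\end{theorem}

\begin{proof}
(a) Choose a probability measure $\sigma$ which satisfies \eqref{frostman} and has $k$-thin support. If $k$ is an integer, take the normalized surface measure of an embedded $k$-sphere. Otherwise take, in a chart, the natural measure on the product of $d$ copies of a self-similar Cantor set of dimension $k/d$. Then $u:=F_*\sigma$, with $F$ from Theorem~\ref{thm:decay}, has the stated properties.

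(b) The inequality $\nu(1-2/p)\le d-k$ is equivalent to $p\le2\nu/(\nu+k-d)_+$. Thus Theorem~\ref{thm:unique} gives the lower bound and the claim about the endpoint.

Suppose now that $p>2\nu/(\nu+k-d)_+$. Then $p>2$, and by \eqref{weyl}
$$
\sum_{R\le\Lambda_j<2R}m_j^{p/2}\Lambda_j^{-kp/2+\eps}\le cR^{\,d+(d-\nu+\eps)(p/2-1)-kp/2+\eps}=cR^{\,\nu-(\nu+k-d-\eps)p/2}.
$$
For small $\eps$ the last exponent is negative. Summing over dyadic $R$ gives \eqref{series}.
\end{proof}

\begin{corollary}\label{cor:main}
We have $p_k(\cD)=2d/k$ in each of the following cases.

$(a)$ $0<k<d$, and $\cD=\cD_M$ for a suitable flat torus $M$ of dimension $d$.

$(b)$ $d-1\le k<d$, and $\cD=\cD_M$ for a residual set of smooth metrics on any closed connected manifold of dimension $d$.

$(c)$ $d-1\le k<d$, and $\cD$ is given by any orthonormal basis of eigenfunctions on any $M$.

For integer $k$, the exponent is already sharp for compact $C^1$ submanifolds.
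\end{corollary}

\begin{proof}
In each case $\cD$ has order $d$. For (a) see Example~\ref{ex:tori}. For (b) we use that the Laplacian has simple spectrum for a residual set of $C^\infty$ metrics \cite{U,BU}. In (c) all $m_j$ equal $1$. Now apply Proposition~\ref{prop:diffuse} and Theorem~\ref{thm:main}.
\end{proof}

\subsection{Sharpness of the hypotheses}

We next show that part (c) of Corollary~\ref{cor:main} fails for every smaller $k$, and that it fails for smoother hypersurfaces.

\begin{theorem}\label{thm:beams}
There is an orthonormal basis $\{e_j\}$ of $L^2(\bS^d)$, consisting of spherical harmonics, with the following property. Suppose that either

$(a)$ $0<k<d-1$ and $E$ is $k$-thin, or

$(b)$ $k=d-1$ and $E$ is a closed $C^{1,\alpha}$ hypersurface, $0<\alpha\le1$.

\noindent
Then there is $p>2d/k$, depending only on $d$, $k$ and $\alpha$, such that any measure supported on $E$ whose coefficients lie in $\ell^p$ is zero.
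\end{theorem}

The basis is made of approximate Gaussian beams. Let $G$ be the manifold of oriented $2$-planes in $\R^{d+1}$, that is, of oriented great circles. We equip it with an invariant metric and with the invariant probability measure $d\omega$, and write $|\Omega|$ for the measure of $\Omega\subset G$.

Let $\cH_\ell$ be the space of spherical harmonics of degree $\ell$, and let $D_\ell\le c\ell^{d-1}$ be its dimension. If $(v,w)$ is an oriented orthonormal basis of $\omega\in G$, put
$$
\zeta:=v+iw,\qquad b_{\ell,\omega}(x):=a_\ell(\zeta\cdot x)^\ell\in\cH_\ell ,
$$
where $a_\ell>0$ is chosen so that $\|b_{\ell,\omega}\|_2=1$. This function depends on the choice of $(v,w)$ only through a unimodular factor. We have $a_\ell=\|b_{\ell,\omega}\|_\infty\le cD_\ell^{1/2}$.

\begin{proposition}\label{prop:basis}
For each large $\ell$ there is an orthonormal basis of $\cH_\ell$ with the following property. Let $\Omega\subset G$, and let $\Omega^*$ be its closed $\ell^{-1/4}$-neighborhood. Then all but at most $cD_\ell(\ell^{-1/12}+|\Omega^*|)$ elements $e$ of the basis satisfy
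$$
|\langle g,e\rangle|\le2D_\ell\sup_{\omega\notin\Omega}|\langle g,b_{\ell,\omega}\rangle|+O(\ell^{-\infty})\|g\|_2,\qquad g\in L^2(\bS^d).
$$
\end{proposition}

The proof is given in the appendix. Han \cite{Ha} earlier obtained orthonormal sets of positive density by orthogonalizing Gaussian beams. Here we need density one with a power saving.

\begin{proof}[Proof of Theorem~\ref{thm:beams}]
We use the bases of Proposition~\ref{prop:basis}, and arbitrary bases for small $\ell$. In case (a) set $\alpha:=1$ and $\kappa:=d-1-k$. In case (b) set $\kappa:=\alpha(d-1)$. Put $\gamma:=\alpha/8$ and $r:=R^{-\gamma}$, where $R$ is large.

Let $f$ be a smooth function supported in a small chart. We will construct $g_R\in C^\infty(\bS^d)$ and $\Omega\subset G$ such that:
\begin{itemize}
\item[(i)] $g_R=f$ on $E$, $\|g_R\|_2\le cR^{(k-d)/2}$, and $\|g_R\|_{C^l}\le c_lR^l$ for all $l$;
\item[(ii)] the closed $r$-neighborhood of $\Omega$ has measure at most $cr^\kappa$;
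\item[(iii)] $\langle g_R,b_{\ell,\omega}\rangle=O(R^{-\infty})$ uniformly for $\omega\notin\Omega$ and $R^{1-\gamma}\le\ell\le R^2$.
\end{itemize}

\emph{Case} (a). Let $g_R$ be $f$ times a standard cutoff which equals $1$ on $E$ and is supported in $E_{1/R}$. Then (i) holds. Let $\Omega$ be the set of circles that meet $E_r$. The circles that meet a given ball of radius $cr$ have measure $O(r^{d-1})$, and $E$ is covered by $cr^{-k}$ balls of radius $r$. This gives (ii). For $\omega\notin\Omega$ we have $|b_{\ell,\omega}|\le a_\ell\cos^\ell(r/2)$ on $E_{1/R}$. Since $\ell r^2\ge R^{1-3\gamma}$, we get (iii).

\emph{Case} (b). We may assume that in the chart $E$ is a graph $x_d=h(x')$. Put $\delta:=R^{-1/(1+\alpha)}$, and let $\{\phi_Q(x')\}$ be a standard smooth partition of unity at scale $\delta$. Let $x_Q\in E$ lie above a point of $\operatorname{supp}\phi_Q$, and let $h_Q$ be the affine Taylor polynomial of $h$ at that point. On $\operatorname{supp}\phi_Q$ we have $|h-h_Q|\le c_2\delta^{1+\alpha}=c_2/R$. With $\theta$ as in Section~\ref{sec:random}, the function
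$$
g_R:=\sum_Qg_Q,\qquad g_Q(x):=f(x)\,\phi_Q(x')\,\theta\big(c_2^{-1}R(x_d-h_Q(x'))\big),
$$
therefore satisfies (i).

Let $\Omega$ consist of those $\omega$ for which there is $x\in E$ with $|\zeta\cdot X|\le r$ for all unit vectors $X\in T_xE$. Such a plane is $cr$-close to $(T_xE)^\perp\subset\R^{d+1}$, which is spanned by $x$ and the unit normal $n(x)$. Cover $E$ by $cr^{1-d}$ balls of radius $r$ with centers $y\in E$. Each plane in the $r$-neighborhood of $\Omega$ passes within $cr$ of one such $y$ and within $cr^\alpha$ of $n(y)$. For fixed $y$ these planes have measure at most $cr^{d-1}r^{\alpha(d-1)}$. This gives (ii).

Let $\omega\notin\Omega$ and put $\varphi(x):=\overline\zeta\cdot x$. For each $Q$ there is a unit vector $X\in T_{x_Q}E$ with $|\zeta\cdot X|>r$. Extend $X$ to a constant vector field in the chart. It annihilates $x_d-h_Q(x')$, so $|X^lg_Q|\le c_l\delta^{-l}$. Since $\delta=o(r)$, we have $|X\varphi|\ge r/2$ on $\operatorname{supp}g_Q$. Now integrate by parts repeatedly, using $|\varphi|\le 1$ and
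$$
\varphi^\ell=\frac{X(\varphi^{\ell+1})}{(\ell+1)\,X\varphi}.
$$
Each integration gains a factor $c(\ell r\delta)^{-1}\le cR^{2\gamma-\alpha/(1+\alpha)}\le cR^{-\alpha/4}$. This proves (iii).

\emph{Conclusion in both cases.} Define $\eta>0$ by $2d\eta=\min\{\gamma,\gamma\kappa,1/24\}$. By (i), the coefficients of $g_R$ of degree $\ell>R^{1+\eta}$ are at most $c_l(R/\ell)^{2l}$ for every $l$. Hence their absolute values add up to $O(R^{-\infty})$.

There are at most $cR^{d(1-\gamma)}$ coefficients of degree $\ell<R^{1-\gamma}$. For $R^{1-\gamma}\le\ell\le R^{1+\eta}$ we have $\ell^{-1/4}\le r$, because $\gamma\le1/8$. By Proposition~\ref{prop:basis}, (ii) and (iii), all but $cD_\ell R^{-2d\eta}$ of the coefficients of such a degree are $O(R^{-\infty})$.

Thus, outside a set of at most $cR^{d(1-\eta)}$ indices, the coefficients of $g_R$ have $\ell^1$ norm $O(R^{-\infty})$. If $u$ is supported on $E$ and has coefficients in $\ell^p$, $p>2$, then by (i) and H\"older's inequality
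$$
|\langle u,f\rangle|=|\langle u,g_R\rangle|\le cR^{\,d(1-\eta)(1/2-1/p)+(k-d)/2}+O(R^{-\infty}).
$$
At $p=2d/k$ the exponent equals $-\eta(d-k)/2$. It remains negative for a slightly larger $p$. For this $p$ we let $R\to\infty$ and obtain $\langle u,f\rangle=0$. By a partition of unity, $u=0$.
\end{proof}

\subsection{Open problems}\label{sec:open}

If $k\ge d-1$, Theorems~\ref{thm:unique} and \ref{thm:main}~(a) bound $p_k(\cD_M)$ from both sides in terms of the spectrum, for every metric. The two bounds need not match when some multiplicities exceed the average by a power of the frequency. We do not know the exponent in that case. We also do not know whether $p_k(\cD_M)=2d/k$ for generic metrics when $k<d-1$. Theorem~\ref{thm:beams} shows that a proof would need information about the eigenfunctions that is false for some eigenbases.

\section{Appendix}

\subsection{Examples}

In all the examples $\cD=\cD_M$. We use the classical fact that a positive definite integral quadratic form in $s\ge2$ variables represents an integer $n\ge1$ at most $c_\eps n^{s/2-1+\eps}$ times.

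\begin{example}\label{ex:tori}
Consider the rectangular torus with eigenvalues
$$
n_1^2+\dots+n_s^2+\beta_{s+1}n_{s+1}^2+\dots+\beta_dn_d^2,\qquad n\in\mathbb Z^d,
$$
where $2\le s\le d$ and the positive numbers $1,\beta_{s+1},\dots,\beta_d$ are linearly independent over $\mathbb Q$. Then $N(R)\le cR^{d-s+2}$ and $m_j\le c_\eps\Lambda_j^{s-2+\eps}$, so the order is $d-s+2$. Hence
$$
p_k=\frac{2(d-s+2)}{(k-s+2)_+},\qquad 0<k<d .
$$
The case $s=2$ gives $2d/k$. The case $s=d$ is the square torus.
\end{example}

\begin{example}
The round sphere has order $1$. Hence $p_k=2/(k+1-d)_+$ for $0<k<d$.
\end{example}

\begin{example}
Let $M$ be a compact simple Lie group of rank $s\ge2$ with a bi-invariant metric. Up to scaling and a shift, the eigenvalues are values of a positive definite integral quadratic form on the weight lattice. By Weyl's dimension formula, each irreducible representation contributes at most $c\Lambda_j^{d-s}$ to the multiplicity. So the order is $2$, and $p_k=4/(k+2-d)_+$ for $0<k<d$.
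\end{example}

\begin{example}
Let $M_1,\dots,M_n$ have simple spectra. After almost any rescaling of the factors, $M_1\times\dots\times M_n$ has simple spectrum too. By Proposition~\ref{prop:diffuse}~$(b)$, $p_k=2d/k$ for $d-n\le k<d$.
\end{example}

\subsection{Proof of Proposition~\ref{prop:basis}}

Write $D:=D_\ell$ and $b_\omega:=b_{\ell,\omega}$. Since $SO(d+1)$ acts irreducibly on $\cH_\ell$, Schur's lemma gives
\begin{equation}\label{resolution}
D\int_G\langle\cdot,b_\omega\rangle\,b_\omega\,d\omega=\mathrm{Id}\qquad\text{on }\cH_\ell .
\end{equation}
It also shows that the $L^2$ inner product on $\cH_\ell$ is proportional to the inner product of symmetric tensors. Hence $|\langle b_\omega,b_{\omega'}\rangle|=|\zeta\cdot\overline{\zeta'}/2|^\ell$. The map $\omega\mapsto[\zeta]$ embeds $G$ in $\mathbb{CP}^d$, and $|\zeta\cdot\overline{\zeta'}/2|$ is the cosine of the Fubini--Study distance. Therefore
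\begin{equation}\label{overlap}
|\langle b_\omega,b_{\omega'}\rangle|\le\exp\big(-c^{-1}\ell\operatorname{dist}(\omega,\omega')^2\big).
\end{equation}

Fix a smooth triangulation of $G$. Cut each simplex by a grid whose mesh is a small multiple of $\ell^{-1/4}$, and discard the points within $\ell^{-1/3}$ of the boundaries of the pieces. This leaves sets $A_i$ of diameter at most $\ell^{-1/4}$, at mutual distance at least $\ell^{-1/3}$. Their union $A$ satisfies $|A|\ge1-c\ell^{-1/12}$. Put
$$
T_i:=D\int_{A_i}\langle\cdot,b_\omega\rangle\,b_\omega\,d\omega,\qquad T:=\sum_iT_i .
$$
By \eqref{resolution}, $0\le T_i\le\mathrm{Id}$. Let $V_i$ be the span of the eigenvectors of $T_i$ with eigenvalues at least $1/2$.

We estimate dimensions by comparing traces, as in Landau \cite{La}. On $[0,1]$ the indicator function of $[1/2,1]$ lies between $2t^2-t$ and $2t$. Hence
\begin{equation}\label{dims}
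2\tr T_i^2-\tr T_i\le\dim V_i\le2\tr T_i=2D|A_i| .
\end{equation}
By \eqref{overlap}, $\sum_{i\ne i'}\tr(T_iT_{i'})=O(\ell^{-\infty})$. Also $\tr T^2\ge(\tr T)^2/D=D|A|^2$. It follows that
\begin{equation}\label{total}
\sum_i\dim V_i\ge D(2|A|^2-|A|)-O(\ell^{-\infty})\ge D(1-c\ell^{-1/12}).
\end{equation}

Each unit vector $v\in V_i$ has the form $T_ih$ with $\|h\|_2\le2$. Hence
\begin{equation}\label{local}
|\langle g,v\rangle|\le2D\sup_{\omega\in A_i}|\langle g,b_\omega\rangle|,\qquad g\in L^2(\bS^d).
\end{equation}
Choose an orthonormal basis in each $V_i$. By \eqref{dims} we get at most $2D$ vectors in all. By \eqref{overlap} and two applications of \eqref{local}, their Gram matrix is $\mathrm{Id}+O(\ell^{-\infty})$. Applying the inverse square root of this matrix makes the system orthonormal and moves each vector by $O(\ell^{-\infty})$ in $L^2$. By \eqref{total}, we can complete the system to a basis of $\cH_\ell$ by adding at most $cD\ell^{-1/12}$ vectors.

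Given $\Omega$, we discard the added vectors and those that come from sets $A_i$ meeting $\Omega$. These sets lie in $\Omega^*$, so by \eqref{dims} they account for at most $2D|\Omega^*|$ vectors. The remaining vectors satisfy the required inequality by \eqref{local}. \qed

\end{document}
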